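\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Dean--Kawasaki equation with Coulomb interaction]{Well-posedness and large deviations of the Dean--Kawasaki equation with Coulomb interaction}
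\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pathwise uniqueness and strong existence for Dean--Kawasaki equations with spatially correlated square root noise and an unregularized interaction of Coulomb order. The results cover the vortex model and the small-mass Keller--Segel model in two dimensions, and the one-component plasma and the symmetric binary electrolyte in every dimension $d\geq2$. In two dimensions we also prove uniqueness for the skeleton equation, which is scaling critical, and deduce a full large deviation principle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions $\rho=(\rho^1,\dots,\rho^m)$ of the system
\begin{equation}\label{eq}
\partial_t\rho^i=\Delta\rho^i-\nabla\cdot\big(\rho^i\,b^i[\rho]\big)-\nabla\cdot\big(\sqrt{\rho^i}\circ\dot W^i\big)\quad\text{in }\TT^d\times(0,T),\qquad b^i[\rho]=\sum_{j=1}^mA^{ij}\nabla G*\rho^j.
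\end{equation}
Here $d\geq2$, $G$ is the Green function of $-\Delta$, and the Stratonovich noises $\dot W^i$ are white in time and correlated in space. Each $A^{ij}$ is a constant $d\times d$ matrix with symmetric part $-a_{ij}\mathrm{Id}$. Thus $a_{ij}>0$ means repulsion, $a_{ij}<0$ means attraction, and in two dimensions the antisymmetric part is a Biot--Savart interaction.

The equation of Dean \cite{Dea} and Kawasaki \cite{Kaw} describes the density fluctuations of interacting Brownian particles, and \eqref{eq} is the form that it takes for ions, vortices, and chemotactic cells. Without interaction, Fehrman and Gess \cite{FG} proved that it is well-posed. Their idea is to impose the equation only after the small and large values of the density have been cut out. They show that the resulting defect disappears with the cutoff, and that solutions driven by the same noise contract in $L^1$.

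Wang, Wu, and Zhang \cite{WWZ} extended this theory to a class of force kernels in $L^q$ with $q>d$. The Coulomb kernel is not in that class for any $d\geq2$. Ji, Sun, and Wu \cite{JSW} recently constructed solutions for the Biot--Savart and Keller--Segel interactions. They also proved large deviation bounds, with the lower bound restricted to a weak-strong uniqueness class. To our knowledge, pathwise uniqueness for \eqref{eq} was open in every dimension $d\geq2$, and so was the unrestricted lower bound. We settle the first problem in all these dimensions and the second in dimension two.

We now summarize the results. The full statements are the indicated theorems. We write $I(\rho)=1+\sum_i\int_{\TT^d}|\nabla\sqrt{\rho^i}|^2$, and solutions are understood in the sense of Definition~\ref{def_sol}.

\begin{thm}[Theorems~\ref{thm_u2}, \ref{thm_exist}]\label{intro1}
Let $d=2$ and let the noise satisfy Assumption~\ref{as_noise}. Any two stochastic kinetic solutions of \eqref{eq} satisfy, almost surely,
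\begin{equation}\label{stab}
\sup_{t\in[0,T]}\norm{\rho(t)-\tr(t)}_{L^1}\leq c\norm{\rho_0-\tr_0}_{L^1}^{\alpha},\qquad\alpha=\exp\Big(-c\int_0^T\big(I(\rho)+I(\tr)\big)\Big)>0.
\end{equation}
If $\rho_0$ has finite entropy and the attractive part of the interaction is small in the sense of Assumption~\ref{as_A}, then a probabilistically strong solution exists.
\end{thm}

\begin{thm}[Theorems~\ref{thm_ud}, \ref{thm_exist}]\label{intro2}
Let $d\geq2$, let $p\in[2,\infty)$ with $p>d/2$, and let the noise satisfy Assumption~\ref{as_noise}. Pathwise uniqueness holds among stochastic kinetic solutions with paths in $L^\infty([0,T];L^p)$. For the interactions of Assumption~\ref{as_B}, a probabilistically strong solution in this class exists for every nonnegative $\rho_0\in L^p$.
\end{thm}

The small noise behavior of \eqref{eq} is governed by the skeleton equation
\begin{equation}\label{skel}
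\partial_t\rho^i=\Delta\rho^i-\nabla\cdot\big(\rho^ib^i[\rho]+\sqrt{\rho^i}\,g^i\big),\qquad\rho(0)=\rho_0.
\end{equation}

\begin{thm}[Proposition~\ref{prop_skel}, Theorem~\ref{thm_ldp}]\label{intro3}
Let $d=2$ and let Assumption~\ref{as_A} hold. For every $g\in L^2_{t,x}$, equation \eqref{skel} has exactly one weak solution $\rho^g$ with $\int_0^TI(\rho^g)<\infty$. Let $\rho^\ve$ solve \eqref{eq} with $\sqrt\ve$ times space-time white noise truncated at frequency $K_\ve$, where $K_\ve\to\infty$ and $\sup_\ve\ve K_\ve^4<\infty$. Then $\rho^\ve$ satisfies the large deviation principle in $L^1_{t,x}$ with speed $\ve^{-1}$ and good rate function
\begin{equation}\label{rate}
\mathcal I(\rho)=\tfrac12\inf\big\{\norm{g}_{L^2_{t,x}}^2\colon\rho=\rho^g\big\}.
\end{equation}
\end{thm}

\subsection{Elements of the proof}
When the $L^1$-estimate of \cite{FG} is applied to \eqref{eq}, the difference of the two drifts leaves the terms
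\begin{equation}\label{bad}
\int_{\TT^d}|\nabla\tr|\,|\nabla G*(\rho-\tr)|+\int_{\TT^d}\tr\,|\rho-\tr|.
\end{equation}
In two dimensions these scale like $I\cdot\norm{\rho-\tr}_{L^1}$, but two endpoint estimates fail: $H^1$ does not embed into $L^\infty$, and $\nabla G$ is not in $L^2$. For the unforced deterministic equation this can be avoided by parabolic smoothing \cite{FHM,EM}. No such smoothing is available for \eqref{skel}, because the control is critical as well.

Our observation is that each failure costs only the square root of a logarithm. Moreover, the logarithms of $I$ cancel, which matters because $I$ is merely integrable in time. Lemma~\ref{lem_log} bounds \eqref{bad} by $cI\,y\log(c/y)$, for $y=\norm{\rho-\tr}_{L^1}$, and Osgood's lemma then applies.

When $d\geq3$ the loss in \eqref{bad} is a power, and we compare solutions in the Coulomb energy. The obstacle is now the It\^o correction $\Delta\log\rho$, which the solution concept does not define as a distribution. We therefore estimate the Coulomb energy of the difference of the \emph{truncated} densities. For every nonnegative cutoff, the truncated correction dominates the leading part of the truncated quadratic variation, see \eqref{CS}. The defect created by the cutoff is paired with a bounded potential, and it vanishes by the argument of \cite{FG}.

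We spread the cutoff over many scales. The entropy dissipation then controls the defect uniformly along an approximating sequence. As a result, the uniqueness estimates show that the approximations are Cauchy, and no tightness argument is needed for existence.

\subsection{Applications}

\subsubsection*{Electrolytes and plasmas}
Ions with charges $z_i$ correspond to $A^{ij}=-z_iz_j\mathrm{Id}$. With white noise, \eqref{eq} is then the formal starting point of the stochastic density functional theory of electrolytes, see D\'emery and Dean \cite{DD}.

\begin{example}
For $d=3$ and $\rho_0\in L^2$, the system is well-posed for one species and for two species of opposite charge. For $d=2$ and finite entropy data, Theorems~\ref{intro1} and \ref{intro3} hold for any number of species and any charges.
\end{example}

\subsubsection*{Vortices and chemotaxis}
Vortices with circulations $z_j$ correspond to $A^{ij}=z_jJ$, where $J$ is the rotation by a right angle. The stochastic Keller--Segel model of Chavanis \cite{Cha} corresponds to $m=1$ and $A^{11}=\chi\mathrm{Id}$ with $\chi>0$.

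\begin{example}
For the vortex model, Theorems~\ref{intro1} and \ref{intro3} hold for all finite entropy data. For the Keller--Segel model, uniqueness for \eqref{eq} and \eqref{skel} holds for every mass. Existence and the large deviation principle hold when $\chi\norm{\rho_0}_{L^1}<4/c_*$, with $c_*$ defined by \eqref{GN}.
\end{example}

\subsection{Comments on the results and assumptions}

\subsubsection*{The interaction}
The uniqueness theorems require no sign or smallness condition. Such conditions are used only to obtain global bounds. For the Keller--Segel model our existence condition is of the type used by J\"ager and Luckhaus \cite{JL}, and we do not reach the deterministic threshold $8\pi$. We make no claim about \eqref{skel} or about large deviations when $d\geq3$.

\subsubsection*{The noise}
We assume that the variance of the noise is constant in space, as is done in \cite{FG} for the square root coefficient. This covers spectral truncations and smooth convolutions of white noise. Neither the square root nor the kernel is regularized in \eqref{eq}.

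\subsection{Overview of the literature}
The solution concept, the treatment of the kinetic measure at zero in Proposition~\ref{prop_defect}, and the cancellation of the noise terms in Proposition~\ref{prop_L1} are adapted from \cite{FG}. For smoother coefficients see Dareiotis and Gess \cite{DG}. Our use of truncations also follows the theory of renormalized parabolic equations of Blanchard and Murat \cite{BM} and Porretta \cite{Por}.

The route from uniqueness for the skeleton equation to large deviations is that of Fehrman and Gess \cite{FG2}. It was extended to less singular interactions by Wu and Zhang \cite{WZ}. The functional \eqref{rate} has the form found by Dawson and G\"artner \cite{DaG}. For the vortex particle system, as opposed to the stochastic PDE, see Chen and Ge \cite{CG}.

Proving uniqueness by tracking the growth of $L^r$-constants goes back to Yudovich \cite{Yud}. Ogawa \cite{Oga} combined this argument with Trudinger's inequality for the planar Schr\"odinger equation. Monotonicity in $H^{-1}$ is a standard tool for stochastic porous media equations, see \cite{LR}. The stress tensor identity \eqref{stress} is familiar from the modulated energy method, see Serfaty \cite{Ser}. The cancellation used for two species in Proposition~\ref{prop_apriori} is known for the Nernst--Planck system, see Constantin and Ignatova \cite{CI}.

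\subsection{Organization of the paper}
Section~\ref{s_noise} contains the assumptions and Section~\ref{s_kin} the notion of solution. We prove uniqueness in Section~\ref{s_unique} and existence in Section~\ref{s_exist}. Section~\ref{s_ldp} treats the skeleton equation and the large deviations.

\section{The definition of the noise and the interaction}\label{s_noise}

The torus has unit volume, $\bar h$ denotes the mean of $h$, and $G$ is the mean zero solution of $-\Delta G=\delta_0-1$. For vectors of densities, $\norm{v}_{L^q}=\sum_i\norm{v^i}_{L^q(\TT^d)}$. We will use the standard facts
\begin{equation}\label{bfacts}
|\nabla G(x)|\leq c|x|^{1-d},\qquad\nabla\cdot b^i[v]=\sum_ja_{ij}(v^j-\bar v^j),\qquad\norm{b^i[v]}_{W^{1,q}}\leq c_q\norm v_{L^q}\quad(1<q<\infty).
\end{equation}
Initial data are deterministic and nonnegative, and $M\geq1$ is a bound for their $L^1$-norms. Constants $c$ may depend on $d,m,p,T,M$, on the $A^{ij}$, and on upper bounds for $F_1$ and $F_3$ below. In Sections~\ref{s_exist} and \ref{s_ldp} they may also depend on $\rho_0$.

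\begin{assumption}\label{as_noise}
The $B^{i,k}$ are independent $d$-dimensional Brownian motions on a filtered probability space satisfying the usual conditions, and $W^i=\sum_kf_kB^{i,k}$ with $f_k\in C^1(\TT^d)$. The sum $F_1=\sum_kf_k^2$ is a finite constant, and $F_3=\sum_k|\nabla f_k|^2$ is continuous.
\end{assumption}

This assumption is in force throughout. It implies that $\sum_kf_k\nabla f_k=0$. By Jensen's inequality, for scalar $h$ and vector-valued $H$,
\begin{equation}\label{QV}
\Big\langle\int_0^\cdot\!\!\int h\,\nabla\cdot\dd W^i\Big\rangle_T\leq\norm{F_3}_{L^\infty}\norm h^2_{L^2_{t,x}},\qquad\Big\langle\int_0^\cdot\!\!\int H\cdot\dd W^i\Big\rangle_T\leq F_1\norm H^2_{L^2_{t,x}}.
\end{equation}

For existence we will impose one of the next two assumptions. Let $c_*$ be the infimum of the constants $c_1$ for which there is a $c_2$ such that Ladyzhenskaya's inequality holds in the form
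\begin{equation}\label{GN}
\norm\psi_{L^4}^4\leq c_1\norm\psi_{L^2}^2\norm{\nabla\psi}^2_{L^2}+c_2\norm\psi_{L^2}^4\quad\text{for all }\psi\in H^1(\TT^2).
\end{equation}

\begin{assumption}\label{as_A}
We have $d=2$ and $\int\rho_0^i\log\rho_0^i<\infty$ for each $i$. There are $\chi_i\geq0$ with $c_*\chi_i\norm{\rho_0^i}_{L^1}<4$ such that $\sum_{i,j}a_{ij}\xi_i\xi_j\geq-\sum_i\chi_i\xi_i^2$ for all $\xi\in[0,\infty)^m$.
\end{assumption}

\begin{assumption}\label{as_B}
We have $\rho_0\in L^p$ for some $p\in[2,\infty)$ with $p>d/2$. Either all $a_{ij}$ are nonnegative, or $m=2$ and $a_{11}=a_{22}=-a_{12}=-a_{21}>0$.
\end{assumption}

\section{The kinetic formulation of \eqref{eq}}\label{s_kin}

We give the notion of solution in Definition~\ref{def_sol}. We then introduce in Definition~\ref{def_L} a truncated equation, which will be satisfied both by solutions and by their approximations.

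Formally, the It\^o form of \eqref{eq} contains the additional term $\frac{F_1}8\Delta\log\rho^i$. For $\varphi\in C_c^\infty((0,\infty))$ let $\beta,\theta,\Psi,R,\gamma$ be the bounded functions that vanish at zero and satisfy
\[
\beta'=\varphi,\qquad\theta'=\frac{\varphi}{2\sqrt\xi},\qquad\Psi'=\frac\varphi{4\xi},\qquad R'=\xi\varphi',\qquad\gamma'=\sqrt\xi\,\varphi'.
\]
Then $\beta+R=\xi\varphi$ and $\theta+\gamma=\sqrt\xi\,\varphi$. For one component $\rho$, with drift $b$ and noise $W$, It\^o's formula formally gives
\begin{equation}\label{kin}
\begin{split}
\dd\beta(\rho)&=\Big(\Delta\beta(\rho)+\tfrac{F_1}2\Delta\Psi(\rho)-\nabla\cdot(\beta(\rho)b)\Big)\dd t+\mu(\cdot,\dd t)\\
&\quad-\nabla\cdot(\theta(\rho)\dd W)-\gamma(\rho)\nabla\cdot\dd W,
\end{split}
\end{equation}
where, for $q=\delta_0(\xi-\rho)|\nabla\rho|^2$,
\begin{equation}\label{mu}
\mu=\Big(\tfrac{F_3}2\rho\varphi'(\rho)-R(\rho)\nabla\cdot b\Big)\dd x\dd t-\int_0^\infty\varphi'(\xi)\,q(\dd x,\dd\xi,\dd t).
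\end{equation}
Equation \eqref{kin} is understood after integration in time and against smooth functions of $x$.

\begin{definition}\label{def_sol}
A nonnegative adapted process $\rho=(\rho^1,\dots,\rho^m)$ is \emph{admissible} if, almost surely, it belongs to $C([0,T];L^1)\cap L^2_{t,x}$, each $\int\rho^i$ is constant in time, and $\int_0^TI(\rho)<\infty$. It is a \emph{stochastic kinetic solution} of \eqref{eq} if in addition there are adapted nonnegative Radon measures $q^i$ on $\TT^d\times(0,\infty)\times[0,T]$ with the following properties.
\begin{enumerate}[(i)]
\item Almost surely, $q^i\geq\delta_0(\xi-\rho^i)|\nabla\rho^i|^2$.
\item As $L\to\infty$, we have $L^{-1}\int_{\{1\leq\xi\leq e^L\}}\xi^{-1}\dd q^i\to0$ in probability.
\item For every $\varphi\in C_c^\infty((0,\infty))$, equations \eqref{kin} and \eqref{mu} hold for $(\rho^i,b^i[\rho],W^i,q^i)$, almost surely for all $t\in[0,T]$.
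\end{enumerate}
\end{definition}

\begin{remark}
Property (iii) is the kinetic equation of \cite{FG}, with the drift added, for test functions of product form. Property (ii) follows from the condition $\E[q^i(\TT^d\times[n,n+1]\times[0,T])]\to0$ used there. In two dimensions the requirement $\rho\in L^2_{t,x}$ follows from the others by \eqref{GN}.
\end{remark}

Fix an even $\vartheta\in C_c^\infty((-1,1))$ that equals one on $[-\frac12,\frac12]$ and is nonincreasing on $[0,\infty)$. For $L\geq1$ let $\varphi_L(\xi)=\vartheta(L^{-1}\log\xi)$, and mark the associated functions with the subscript $L$. Then
\begin{equation}\label{cut}
|\xi\varphi_L'|\leq\frac cL,\qquad|R_L|\leq\frac{c\xi}L,\qquad|\gamma_L|\leq\frac{c\sqrt\xi}L,\qquad0\leq\theta_L\leq\sqrt\xi,\qquad0\leq\Psi_L\leq\frac L2.
\end{equation}

\begin{definition}\label{def_L}
An \emph{$L$-solution} is a triple $(\rho,v,\mu)$ with the following properties. The process $\rho$ is admissible. The process $v$ is progressively measurable, with $0\leq v^i\leq\rho^i$, and $v^i=\rho^i$ on $\{\rho^i\leq e^L\}$. The $\mu^i$ are finite signed measures on $\TT^d\times[0,T]$, and \eqref{kin} holds with $\varphi=\varphi_L$ for $(\rho^i,b^i[v],W^i,\mu^i)$. We write $u^i=\beta_L(\rho^i)$ and $\norm\mu_t=\sum_i|\mu^i|(\TT^d\times[0,t])$.
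\end{definition}

The process $\norm\mu_t$ is adapted and continuous, because all other terms in \eqref{kin} are. Since $\varphi_L=1$ on $[e^{-L/2},e^{L/2}]$,
\begin{equation}\label{tail}
\sup_t\big(\norm{\rho-u}_{L^1}+\norm{\rho-v}_{L^1}\big)\leq c\,\cT_L(\rho),\qquad\cT_L(\rho):=e^{-L/2}+\sup_t\sum_i\int\rho^i\mathbf 1_{\{\rho^i>e^{L/2}\}}.
\end{equation}

\begin{prop}\label{prop_defect}
Let $\rho$ be a stochastic kinetic solution, and define $\mu_L$ by \eqref{mu} with $\varphi=\varphi_L$. Then $(\rho,\rho,\mu_L)$ is an $L$-solution, and $\norm{\mu_L}_T+\cT_L(\rho)\to0$ in probability as $L\to\infty$.
\end{prop}

\begin{proof}
The first claim is immediate. The range of each path is compact in $L^1$, so that $\cT_L(\rho)\to0$. Fix $i$. By \eqref{bfacts} and \eqref{cut}, the first term of \eqref{mu} has total variation at most $cL^{-1}(1+\norm\rho_{L^2_{t,x}}^2)$. Testing \eqref{kin} with the constant one gives
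\[
\mu^i_L(\TT^d\times[0,T])=\int\beta_L(\rho^i(T))-\int\beta_L(\rho^i_0)+\int_0^T\!\!\int\gamma_L(\rho^i)\nabla\cdot\dd W^i.
\]
The right side tends to zero in probability, by conservation of mass, \eqref{QV}, and \eqref{cut}. Hence $\int\varphi_L'\dd q^i\to0$ in probability. The negative part of $\varphi_L'$ is supported in $[1,e^L]$ and is bounded by $c/(L\xi)$, so its $q^i$-integral tends to zero by property (ii). Therefore $\int|\varphi_L'|\dd q^i\to0$ in probability.
\end{proof}

\section{Uniqueness of stochastic kinetic solutions to \eqref{eq}}\label{s_unique}

In this section $(\rho,v,\mu)$ and $(\tr,\tilde v,\tilde\mu)$ are $L$-solutions driven by the same noise. Proposition~\ref{prop_L1} estimates their distance in $L^1$. Lemma~\ref{lem_log} closes this estimate when $d=2$, and Proposition~\ref{prop_H} gives the estimate in the Coulomb energy. Constants depend on $L$ only where this is indicated.

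When a species $i$ is fixed we drop the index. We then write $[F]=F_L(\rho)-F_L(\tr)$ for $F\in\{\beta,\theta,\Psi,\gamma\}$, and $b=b^i[v]$ and $\tilde b=b^i[\tilde v]$. The difference $w=[\beta]=u-\tilde u$ satisfies
\begin{equation}\label{w}
\begin{split}
\dd w&=\Big(\Delta w+\tfrac{F_1}2\Delta[\Psi]-\nabla\cdot\big(wb+\tilde u(b-\tilde b)\big)\Big)\dd t+(\mu-\tilde\mu)(\cdot,\dd t)\\
&\quad-\nabla\cdot([\theta]\dd W)-[\gamma]\nabla\cdot\dd W.
\end{split}
\end{equation}
The functions $u,\tilde u,[\theta],[\Psi],[\gamma]$ are bounded, and these functions and $b,\tilde b$ belong to $L^2_tH^1_x$.

\subsection{The $L^1$-estimate}

For $h=(h^1,\dots,h^m)$ let
\[
\mathcal N(\tr,h)=\sum_i\int_{\TT^d}\Big(|\nabla\tr^i|\,|b^i[h]|+\tr^i\,|\nabla\cdot b^i[h]|\Big).
\]

\begin{prop}\label{prop_L1}
There is a continuous martingale $N$, with $N_0=0$ and $\langle N\rangle_T\leq cL^{-2}$, such that almost surely for all $t\in[0,T]$,
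\[
\norm{u(t)-\tilde u(t)}_{L^1}\leq\norm{\rho_0-\tr_0}_{L^1}+\int_0^t\mathcal N(\tr,v-\tilde v)+\norm\mu_T+\norm{\tilde\mu}_T+N_t.
\]
\end{prop}

\begin{proof}
Fix a species and let $S_\kappa(z)=(z^2+\kappa^2)^{1/2}$. We have
\begin{equation}\label{Sk}
|S_\kappa'|\leq1,\qquad|z|S_\kappa''(z)\leq1,\qquad\lim_{\kappa\to0}|z|S_\kappa''(z)=0\quad\text{for every }z\in\R.
\end{equation}
Mollify \eqref{w} in space, apply It\^o's formula with $S_\kappa$, and integrate in $x$. The measures contribute at most their total variations. In the other terms the mollification can be removed, because $S_\kappa''$ is bounded and continuous and the mollified fluxes and noise coefficients converge in $L^2_{t,x}$. Using $\sum_kf_k\nabla f_k=0$ and discarding $-S_\kappa''(w)|\nabla w|^2$, we obtain
\begin{align*}
\int S_\kappa(w)\Big|_0^t&\leq\int_0^t\!\!\int S_\kappa''(w)\Big(\tfrac{F_1}2\big(|\nabla[\theta]|^2-\nabla w\cdot\nabla[\Psi]\big)+\tfrac{F_3}2([\theta]+[\gamma])^2+w\nabla w\cdot b\Big)\\
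&\quad+\int_0^t\!\!\int|\nabla\cdot(\tilde u(b-\tilde b))|+(|\mu|+|\tilde\mu|)(\TT^d\times[0,T])\\
&\quad+\int_0^t\!\!\int S_\kappa''(w)[\theta]\nabla w\cdot\dd W-\int_0^t\!\!\int S'_\kappa(w)[\gamma]\nabla\cdot\dd W.
\end{align*}
We claim that the first line vanishes as $\kappa\to0$. By the chain rule,
\[
|\nabla[\theta]|^2-\nabla w\cdot\nabla[\Psi]=\tfrac14\big(\rho^{-1/2}-\tr^{-1/2}\big)^2\varphi_L(\rho)\varphi_L(\tr)\,\nabla\rho\cdot\nabla\tr.
\]
Since $\varphi_L$ first increases and then decreases, $\varphi_L(\rho)\varphi_L(\tr)|\rho-\tr|\leq|w|$. The last display is therefore bounded in absolute value by $c_L|w||\nabla\sqrt\rho||\nabla\sqrt{\tr}|$. Next, $\theta_L+\gamma_L=\sqrt\xi\varphi_L$ is nonnegative, and $|(\xi\varphi_L^2)'|\leq c\varphi_L$. Hence
\[
([\theta]+[\gamma])^2\leq|\rho\varphi_L^2(\rho)-\tr\varphi_L^2(\tr)|\leq c|w|.
\]
Finally, $\nabla w\cdot b\in L^1_{t,x}$. The claim follows from \eqref{Sk} and dominated convergence.

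Since $|[\theta]|\leq c_L|w|$, the first stochastic integral tends to zero, uniformly in time and in probability, by \eqref{QV} and \eqref{Sk}. The second converges to $\int_0^t\!\int\sgn(w)[\gamma]\nabla\cdot\dd W$, whose quadratic variation is at most $cL^{-2}$ by \eqref{QV} and \eqref{cut}. To conclude, use $0\leq\tilde u\leq\tr$, $|\nabla\tilde u|\leq|\nabla\tr|$, and $|w(0)|\leq|\rho_0-\tr_0|$, and sum over the species.
\end{proof}

\subsection{Uniqueness in two dimensions}

Let $M_*=4e^4M$ and $\omega(y)=y\log(M_*/y)$, with $\omega(0)=0$. The function $\omega$ is increasing on $[0,4M]$.

\begin{lem}\label{lem_log}
Let $d=2$, let $\rho,\tr\colon\TT^2\to[0,\infty)^m$ have $L^1$-norms at most $M$, and suppose that $I=I(\rho)+I(\tr)$ is finite. If $|h^j|\leq\rho^j+\tr^j$ for every $j$ and $\norm h_{L^1}\leq y\leq4M$, then
\[
\mathcal N(\tr,h)\leq cI\,\omega(y).
\]
\end{lem}

\begin{proof}
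We may assume that $y>0$. Let $r\geq4$ and $\frac1s=\frac12-\frac1r$, so that $s\in(2,4]$ and $(s-2)^{-1/s}\leq\sqrt r$. No constant below depends on $r$.

Let $\psi$ be the square root of a component of $\rho$ or $\tr$. The Hausdorff--Young and H\"older inequalities give, using $I\geq1$,
\begin{equation}\label{trud}
\norm\psi_{L^r}\leq\Big(\sum_{k\in\mathbb Z^2}(I+|k|^2)|\hat\psi(k)|^2\Big)^{\frac12}\Big(\sum_{k\in\mathbb Z^2}(I+|k|^2)^{-\frac s2}\Big)^{\frac1s}\leq c\sqrt r\,I^{\frac12-\frac1r}.
\end{equation}
The case $r=4$ shows that $\norm h_{L^2}\leq c\sqrt I$.

Now split $\nabla G$ at a radius $\ell>0$. The conjugate exponent $r'$ is at most $4/3$, so that \eqref{bfacts} gives
\[
\norm{\nabla G\,\mathbf 1_{\{|x|>\ell\}}}_{L^s}\leq c\sqrt r\,\ell^{-\frac2r},\qquad\norm{\nabla G\,\mathbf 1_{\{|x|\leq\ell\}}}_{L^{r'}}\leq c\,\ell^{1-\frac2r}.
\]
By Young's convolution inequality, and with the choice $\ell=y/\sqrt I$,
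\begin{equation}\label{field}
\norm{b^i[h]}_{L^s}\leq c\sqrt r\,\ell^{-\frac2r}\norm h_{L^1}+c\,\ell^{1-\frac2r}\norm h_{L^2}\leq c\sqrt r\,y^{1-\frac2r}I^{\frac1r}.
\end{equation}
Take $\psi=\sqrt{\tr^i}$. The factors $I^{-1/r}$ in \eqref{trud} and $I^{1/r}$ in \eqref{field} cancel, and
\[
\int|\nabla\tr^i||b^i[h]|\leq2\norm{\nabla\psi}_{L^2}\norm\psi_{L^r}\norm{b^i[h]}_{L^s}\leq crI\,y^{1-\frac2r}.
\]
Similarly, by \eqref{bfacts}, interpolation, and \eqref{trud} with the exponent $2r$,
\[
\int\tr^i|\nabla\cdot b^i[h]|\leq c\norm\psi_{L^{2r}}^2\norm h_{L^{r'}}\leq crI^{1-\frac1r}\norm h_{L^1}^{1-\frac2r}\norm h_{L^2}^{\frac2r}\leq crI\,y^{1-\frac2r}.
\]
It remains to choose $r=\log(M_*/y)\geq4$, for which $y^{-2/r}\leq e^2$.
\end{proof}

We will use Osgood's lemma in the following form. If $0\leq y\leq4M$, $Y\geq0$, and $a\geq0$ is integrable, then
\begin{equation}\label{osg}
y(t)\leq Y+\int_0^ta\,\omega(y)\ \text{ for all }t\quad\Longrightarrow\quad y(t)\leq M_*(Y/M_*)^{\exp(-\int_0^Ta)}\ \text{ for all }t.
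\end{equation}
Indeed, this is trivial if $Y\geq4M$. If $0<Y<4M$, let $z=Y+\int_0^\cdot a\,\omega(y)$. Then $(\log\log(M_*/z))'\geq-a$ as long as $z\leq4M$, so $z$ obeys the stated bound until it reaches $4M$. If it does reach $4M$, then the bound is at least $4M\geq y$. The case $Y=0$ follows by a limit.

Apply this to $y=\norm{\rho-\tr}_{L^1}+\norm{v-\tilde v}_{L^1}$. Proposition~\ref{prop_L1}, Lemma~\ref{lem_log}, and \eqref{tail} show that, for $d=2$,
\begin{equation}\label{stabL}
\sup_t\norm{\rho-\tr}_{L^1}\leq M_*(Y/M_*)^\alpha,
\end{equation}
where $\alpha$ is as in \eqref{stab} and
\begin{equation}\label{Y}
Y=2\norm{\rho_0-\tr_0}_{L^1}+c\Big(\cT_L(\rho)+\cT_L(\tr)+\norm\mu_T+\norm{\tilde\mu}_T+\sup_t|N_t|\Big).
\end{equation}

\begin{thm}\label{thm_u2}
Let $d=2$. Any two stochastic kinetic solutions of \eqref{eq} driven by the same noise satisfy \eqref{stab} almost surely. In particular, they coincide if their initial data do.
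\end{thm}

\begin{proof}
By Proposition~\ref{prop_defect} and Doob's inequality, $Y\to2\norm{\rho_0-\tr_0}_{L^1}$ in probability as $L\to\infty$. The exponent $\alpha$ does not depend on $L$, so the claim follows from \eqref{stabL}.
\end{proof}

\subsection{Uniqueness in arbitrary dimension}

\begin{prop}\label{prop_H}
Let $p\in[2,\infty)$ with $p>d/2$, and let $\rho_0=\tr_0$. For every $\Lambda\geq1$ there is a constant $c_\Lambda$ such that, for all $\delta,\eta>0$,
\begin{align*}
\P\big[\norm{\rho-\tr}_{L^1_{t,x}}>\delta\big]&\leq\P\Big[\sup_t\big(\norm\rho_{L^p}+\norm\tr_{L^p}\big)>\Lambda\Big]\\
&\quad+\P\big[\norm\mu_T+\norm{\tilde\mu}_T>\eta\big]+\frac{c_\Lambda(\eta+L^{-1})}{\delta^2}.
\end{align*}
\end{prop}

\begin{proof}
Constants in this proof depend on $\Lambda$. Let $\tau$ be the infimum of the times at which $\norm\rho_{L^p}+\norm\tr_{L^p}>\Lambda$ or $\norm\mu_t+\norm{\tilde\mu}_t>\eta$, with $\tau=T$ if there are none. This is a stopping time, since the $L^p$-norm is lower semicontinuous on $L^1$. Let $\phi^i=G*w^i$ and $X=\sum_i\norm{\nabla\phi^i}^2_{L^2}$, so that $X(0)=0$. Before time $\tau$,
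\begin{equation}\label{small}
\norm{\phi^i}_{L^\infty}+\norm{\nabla b^i[v]}_{L^p}\leq c,\qquad\norm{\rho-u}_{L^1}+\norm{\rho-v}_{L^1}+|\bar w^i|\leq ce^{-L/2},
\end{equation}
and likewise for $\tr$. Here we used that $G\in L^{p'}$, Chebyshev's inequality with $p\geq2$, and the equality of the masses of $\rho^i$ and $\tr^i$.

Fix a species. Apply It\^o's formula to $\int w\,e^{\kappa\Delta}\phi$, bound the measure term using \eqref{small}, and let $\kappa\to0$. For $t\leq\tau$, we find that $\norm{\nabla\phi(t)}_{L^2}^2$ is at most $c\eta$, plus a martingale starting at zero, plus the time integral of
\begin{equation}\label{Hdrift}
\begin{split}
&-2\norm{\Delta\phi}_{L^2}^2-F_1\int(w-\bar w)[\Psi]+\sum_{k,l}\big\|\partial_l([\theta]f_k)+[\gamma]\partial_lf_k\big\|_{\dot H^{-1}}^2\\
&\quad+2\int\nabla\phi\cdot\big(wb+\tilde u(b-\tilde b)\big),
\end{split}
\end{equation}
where $\norm h_{\dot H^{-1}}=\norm{\nabla G*h}_{L^2}$. For fixed $L$ the martingale has bounded quadratic variation.

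\textbf{The noise terms.} We have $\sum_l\norm{\partial_lh}^2_{\dot H^{-1}}\leq\norm h^2_{L^2}$. By \eqref{cut}, the sum in \eqref{Hdrift} is therefore at most
\[
\big(F_1^{1/2}\norm{[\theta]}_{L^2}+c\norm{[\gamma]}_{L^2}\big)^2\leq F_1\norm{[\theta]}_{L^2}^2+cL^{-1}.
\]
The Cauchy--Schwarz inequality for the measure $\varphi_L\dd\xi$ gives
\begin{equation}\label{CS}
[\theta]^2=\Big(\int_{\tr}^\rho\frac{\varphi_L}{2\sqrt\xi}\Big)^2\leq\Big(\int_{\tr}^\rho\varphi_L\Big)\Big(\int_{\tr}^\rho\frac{\varphi_L}{4\xi}\Big)=w[\Psi].
\end{equation}
Also $|\bar w[\Psi]|\leq cLe^{-L/2}$. The second and third terms of \eqref{Hdrift} thus add up to at most $cL^{-1}$.

\textbf{The interaction terms.} Since $w=\bar w-\Delta\phi$, integration by parts gives
\begin{equation}\label{stress}
\int w\nabla\phi\cdot b=\int\Big(\nabla b:\nabla\phi\otimes\nabla\phi-\tfrac12|\nabla\phi|^2\nabla\cdot b-\bar w\phi\nabla\cdot b\Big)\leq c\norm{\nabla\phi}^2_{L^{2p'}}+cL^{-1}.
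\end{equation}
Next, $b-\tilde b=\sum_jA^{ij}\nabla\phi^j+b^i[h]$ for $h=(v-u)-(\tilde v-\tilde u)$, and hence
\[
\int\tilde u|\nabla\phi||b-\tilde b|\leq c\sum_j\norm{\nabla\phi^j}_{L^{2p'}}^2+c\norm{b^i[h]}^2_{L^{2p'}}.
\]
We have $\frac1p-\frac1d<\frac1{2p'}$. This follows from $p\geq2$ if $d\leq3$, and from $p>d/2$ if $d\geq4$. The Sobolev inequality then gives $\norm{b^i[h]}_{L^{2p'}}\leq c\norm h_{L^{p_0}}$ for some $p_0\in(1,p)$. By \eqref{small} and interpolation between $L^1$ and $L^p$, this is exponentially small in $L$.

\textbf{Conclusion.} Since $p>d/2$, the embedding $H^1\subset L^{2p'}$ is compact. So, for every $\kappa>0$,
\[
\norm{\nabla\phi^j}^2_{L^{2p'}}\leq\kappa\norm{\Delta\phi^j}^2_{L^2}+c_\kappa\norm{\nabla\phi^j}^2_{L^2}.
\]
We sum over the species, choose $\kappa$ small, and take expectations to get
\[
\E\Big[X(t\wedge\tau)+\int_0^{t\wedge\tau}\sum_i\norm{\Delta\phi^i}_{L^2}^2\Big]\leq c(\eta+L^{-1})+c\int_0^t\E[X(s\wedge\tau)]\dd s.
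\]
Gr\"onwall's inequality and \eqref{small} show that $\E\int_0^\tau\norm{\rho-\tr}_{L^1}^2\leq c(\eta+L^{-1})$. The claim follows from Chebyshev's inequality.
\end{proof}

\begin{thm}\label{thm_ud}
Let $d\geq2$ and $p\in[2,\infty)$ with $p>d/2$. Two stochastic kinetic solutions of \eqref{eq} with the same noise and initial datum, and with paths in $L^\infty([0,T];L^p)$, coincide almost surely.
\end{thm}

\begin{proof}
By continuity in $L^1$, the $L^p$-bound holds at every time. Apply Propositions~\ref{prop_defect} and \ref{prop_H}, and let $L\to\infty$, then $\eta\to0$, and then $\Lambda\to\infty$.
\end{proof}

\section{Existence of stochastic kinetic solutions}\label{s_exist}

In Section~\ref{s_approx} we solve a regularized equation, and in Section~\ref{s_apriori} we prove bounds that are uniform in the regularization. In Section~\ref{s_limit} we remove the regularization using the estimates of Section~\ref{s_unique}.

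\subsection{The regularized equation}\label{s_approx}

Let $\varsigma\colon\R\to[0,1]$ be smooth, equal to zero on $(-\infty,\frac12]$, and equal to one on $[1,\infty)$. For $n\geq3$ define
\begin{gather*}
\sigma_n(\xi)=\sqrt{\xi_+}\,\varsigma(n\xi),\qquad\Sigma_n(\xi)=\int_0^\xi(\sigma_n')^2,\\
\pi_n(\xi)=\xi_+\varsigma(2-\xi/n),\qquad P_n(\xi)=\int_0^{\xi_+}\varsigma(2-\zeta/n)\dd\zeta.
\end{gather*}
All four functions are Lipschitz, and $\pi_n$ and $P_n$ are bounded. With $P_n$ applied to each component, consider the It\^o equation
\begin{equation}\label{reg}
\dd\rho^i=\Big(\Delta\rho^i+\tfrac{F_1}2\Delta\Sigma_n(\rho^i)-\nabla\cdot\big(\pi_n(\rho^i)b^i[P_n(\rho)]\big)\Big)\dd t-\nabla\cdot(\sigma_n(\rho^i)\dd W^i).
\end{equation}
The initial datum is $\rho_0\wedge n$ under Assumption~\ref{as_A}, and $\rho_0$ under Assumption~\ref{as_B}.

\begin{prop}\label{prop_reg}
Equation \eqref{reg} has a nonnegative, mass preserving solution $\rho_n\in L^2(\Omega;L^2_tH^1_x)$ with continuous paths in $L^2$, adapted to the completed filtration of the noise. Let $v_n=P_n(\rho_n)$. For $S\in C^2(\R)$ with $S''$ bounded,
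\begin{equation}\label{ito}
\begin{split}
\dd\int S(\rho_n^i)&=\int\Big(S''(\rho_n^i)\big(\tfrac{F_3}2\sigma_n^2(\rho_n^i)-|\nabla\rho_n^i|^2\big)-Q_S(\rho_n^i)\nabla\cdot b^i[v_n]\Big)\dd t\\
&\quad-\int\Gamma_S(\rho_n^i)\nabla\cdot\dd W^i,
\end{split}
\end{equation}
where $Q_S(\xi)=\int_0^\xi S''\pi_n$ and $\Gamma_S(\xi)=\int_0^\xi S''\sigma_n$. If $\varphi$ is supported in $[1/n,n]$, then \eqref{kin} and \eqref{mu} hold for $\rho_n^i$ with the drift $b^i[v_n]$ and the measure $q_n^i=\delta_0(\xi-\rho_n^i)|\nabla\rho_n^i|^2$.
\end{prop}

\begin{proof}
Subtract the initial means, and work in the triple $L^2\subset\dot H^{-1}\subset\dot H^{-2}$ of mean zero functions. Since $\nabla G\in L^1$, the flux $\rho\mapsto\pi_n(\rho^i)b^i[P_n(\rho)]$ is bounded and Lipschitz on $L^2$. The drift $\mathcal A$ of \eqref{reg} is therefore Lipschitz from $L^2$ to $\dot H^{-2}$. The noise coefficient $\mathcal B$ is Lipschitz from $L^2$ to the Hilbert--Schmidt operators with values in $\dot H^{-1}$. As in \eqref{CS}, we have $(\sigma_n(\xi)-\sigma_n(\zeta))^2\leq(\xi-\zeta)(\Sigma_n(\xi)-\Sigma_n(\zeta))$. For $w=\rho-\tr$ it follows that
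\[
2\langle\mathcal A(\rho)-\mathcal A(\tr),w\rangle_{\dot H^{-1}}+\norm{\mathcal B(\rho)-\mathcal B(\tr)}_{\mathrm{HS}}^2\leq\sum_i\big(c_n\norm{w^i}^2_{\dot H^{-1}}-\norm{w^i}_{L^2}^2\big).
\]
The coefficients are thus hemicontinuous, weakly monotone, coercive, and of linear growth. Under these conditions the theorem of Krylov and Rozovskii \cite[Theorem~4.2.4]{LR} gives a unique solution, which is the weak limit of the Galerkin approximations.

We take the Galerkin basis to be trigonometric, so that the projections are also orthogonal in $L^2$. In the $L^2$-energy inequality for the approximations, the term $F_1\int|\nabla\sigma_n(\rho^i)|^2$ from the quadratic variation is cancelled by the term involving $\Sigma_n$. The approximations are therefore bounded in $L^2(\Omega;L^2_tH^1_x)$, and so is $\rho_n$. The equation then holds in the triple $H^1\subset L^2\subset H^{-1}$, which gives continuity in $L^2$ by \cite[Theorem~4.2.5]{LR}.

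The identities \eqref{ito}, \eqref{kin}, and \eqref{mu} follow from It\^o's formula after mollification in space, as in Proposition~\ref{prop_L1}. For the last two we use that $\sigma_n(\xi)=\sqrt\xi$ and $\pi_n(\xi)=\xi$ on $[1/n,n]$. Finally, take a convex $S$ that vanishes exactly on $[0,\infty)$. Then $Q_S=\Gamma_S=S''\sigma_n^2=0$, and \eqref{ito} shows that $\rho_n\geq0$.
\end{proof}

\subsection{A priori estimates}\label{s_apriori}

Let
\[
\cD(\rho)=\operatorname*{ess\,sup}_{t\in[0,T]}\sum_i\int\rho^i\log(1+\rho^i)+\int_0^TI(\rho).
\]
For paths that are continuous in $L^1$, Fatou's lemma shows that the essential supremum is a supremum. Consequently,
\begin{equation}\label{TD}
\cT_L(\rho)\leq cL^{-1}(1+\cD(\rho)).
\end{equation}

\begin{prop}\label{prop_apriori}
Under Assumption~\ref{as_A} or \ref{as_B} we have $\sup_n\E[\cD(\rho_n)]<\infty$. Under Assumption~\ref{as_B}, the random variables $\sup_t\norm{\rho_n}_{L^p}+\norm{\rho_n}_{L^2_tH^1_x}$ are also bounded in probability.
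\end{prop}

\begin{proof}
There is a $\lambda<4$ such that, whenever $0\leq v^i\leq\rho^i$ and $\int\rho^i\leq\int\rho_0^i$,
\begin{equation}\label{absorb}
-\sum_i\int v^i\nabla\cdot b^i[v]\leq c-\sum_{i,j}a_{ij}\int v^iv^j\leq c+\lambda I(\rho).
\end{equation}
Under Assumption~\ref{as_A} this follows from \eqref{GN} with $\psi=\sqrt{\rho^i}$. Under Assumption~\ref{as_B} it holds with $\lambda=0$.

In \eqref{ito} take $S(\xi)=(\xi+\delta)\log(\xi+\delta)$ on $[0,\infty)$. Then $S''\sigma_n^2\leq1$ and $0\leq\Gamma_S\leq2\sqrt\xi$, and $Q_S$ increases to $P_n$ as $\delta\to0$. In the limit, \eqref{absorb} gives
\[
\sum_i\int\rho_n^i\log\rho_n^i(t)+(4-\lambda)\int_0^tI(\rho_n)\leq c+N_t,
\]
where $N$ is a martingale with $\langle N\rangle_T\leq c$ by \eqref{QV}. This proves the first claim.

Under Assumption~\ref{as_B}, take $S(0)=S'(0)=0$ and $S''(\xi)=(\xi\wedge\ell)^{p-2}$ on $[0,\infty)$, for $\ell\geq1$. Then $\xi^2S''\leq cS$. It follows that $Q_S+\Gamma_S+S''\sigma_n^2\leq c(1+S)$, uniformly in $\ell$ and $n$. The functions $Q_S$ and $P_n$ are nonnegative and nondecreasing, so that
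\[
\sum_{i,j}a_{ij}Q_S(\rho_n^i)P_n(\rho_n^j)\geq0.
\]
Indeed, in the second case of Assumption~\ref{as_B} this sum equals $a_{11}(Q_S(\rho_n^1)-Q_S(\rho_n^2))(P_n(\rho_n^1)-P_n(\rho_n^2))$. Therefore $Z=1+\sum_i\int S(\rho_n^i)$ satisfies
\[
\dd Z+\sum_i\int S''(\rho^i_n)|\nabla\rho_n^i|^2\dd t\leq cZ\dd t+\dd N
\]
for a local martingale $N$. Thus $e^{-ct}Z$ is a nonnegative supermartingale, and $\P[\sup_tZ>\Lambda]\leq c/\Lambda$. Letting $\ell\to\infty$ gives the bound in $L^p$. The same inequality with $p=2$ gives $\E\norm{\nabla\rho_n}^2_{L^2_{t,x}}\leq c$.
\end{proof}

\subsection{Existence of solutions to \eqref{eq}}\label{s_limit}

\begin{thm}\label{thm_exist}
Under Assumption~\ref{as_A} or \ref{as_B} there is a stochastic kinetic solution of \eqref{eq} with initial datum $\rho_0$, adapted to the completed filtration of the noise. Almost surely,
\begin{equation}\label{fin}
\cD(\rho)+\sum_i\int\xi^{-1}\dd q^i<\infty.
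\end{equation}
Under Assumption~\ref{as_B} its paths belong to $L^\infty([0,T];L^p)$.
\end{thm}

\begin{proof}
\textbf{The approximations are Cauchy.} Given $n$ and $n'$, let $L=\log(n\wedge n')$. By Propositions~\ref{prop_reg} and \ref{prop_apriori}, both $(\rho_n,v_n)$ and $(\rho_{n'},v_{n'})$ define $L$-solutions. We have $\int\xi^{-1}\dd q_n^i\leq4\cD(\rho_n)$. So, by \eqref{mu}, \eqref{cut}, and \eqref{TD},
\[
\norm{\mu_n}_T+\cT_L(\rho_n)\leq cL^{-1}\big(1+\cD(\rho_n)+\norm{\rho_n}^2_{L^2_{t,x}}\big),
\]
and similarly for $n'$. By Proposition~\ref{prop_apriori}, and by \eqref{GN} under Assumption~\ref{as_A}, the right side tends to zero in probability as $n,n'\to\infty$.

Under Assumption~\ref{as_A}, the quantity $Y$ in \eqref{Y} therefore tends to zero in probability, while $1/\alpha$ is bounded in probability. By \eqref{stabL}, the sequence $\rho_n$ is Cauchy in probability in $C([0,T];L^1)$.

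Under Assumption~\ref{as_B}, Proposition~\ref{prop_H} and \eqref{tail} show that $v_n-v_{n'}\to0$ in $L^1_{t,x}$ in probability. Since $0\leq v_n\leq\rho_n$ and $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/d}_{t,x}$, the convergence also holds in $L^2_{t,x}$. By \eqref{bfacts},
\[
\int_0^T\mathcal N(\rho_{n'},v_n-v_{n'})\leq c\norm{\rho_{n'}}_{L^2_tH^1_x}\norm{v_n-v_{n'}}_{L^2_{t,x}}\to0\quad\text{in probability}.
\]
Proposition~\ref{prop_L1} now shows that $\rho_n$ is Cauchy in probability in $C([0,T];L^1)$ in this case as well.

Let $\rho$ be the limit, which is also the limit of $v_n$. By Fatou's lemma and weak lower semicontinuity, $\rho$ is admissible and $\cD(\rho)<\infty$ almost surely. Under Assumption~\ref{as_B} its paths are bounded in $L^p$.

\textbf{The equation.} Fix $\varphi\in C_c^\infty((0,\infty))$. The functions $\beta,\theta,\Psi,R,\gamma$, and $\xi\varphi'$ are bounded and continuous. The drifts $b^i[v_n]$ and their divergences converge in $C([0,T];L^1)$. After testing in $x$, every term of \eqref{kin} and \eqref{mu} that does not involve $q_n^i$ therefore converges, uniformly in time and in probability. Along a subsequence this holds almost surely for countable dense families of test functions in $x$ and $\xi$.

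By Fatou's lemma, almost every sample point admits a further subsequence along which $\cD(\rho_n)$ is bounded and each $q_n^i$ converges vaguely to a measure $q^i$. This gives \eqref{fin}, and hence property (ii) of Definition~\ref{def_sol}. For $h\in C_c^\infty((0,\infty))$ and $H'=h$, we have $h^2(\rho_n^i)|\nabla\rho_n^i|^2=|\nabla H(\rho_n^i)|^2$, so property (i) follows from weak lower semicontinuity. The equation passes to the limit at time $T$ and at all times that are not charged by $q^i$. It extends to all times by right-continuity.

It remains to check that $q^i$ is adapted. Let $h$ range over a countable dense subset of $C_c^\infty((0,\infty))$, and include the functions $\varphi=\varphi_L\int_0^\xi h$, for integer $L$, in the countable family above. For large $L$ we have $|\varphi'-h|\leq c_h/(L\xi)$. By \eqref{fin}, for smooth $\psi$, the integral of $\psi(x)h(\xi)$ against $q^i$ up to time $t$ is then the limit of quantities that \eqref{kin} expresses through $\rho$ and the noise up to time $t$. So $q^i$ is adapted and does not depend on the further subsequence. The equation for general test functions follows by density.
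\end{proof}

\section{The large deviations of \eqref{eq}}\label{s_ldp}

In this section $d=2$. We prove uniqueness for the skeleton equation in Proposition~\ref{prop_skel} and its stability in Lemma~\ref{lem_stab}. Proposition~\ref{prop_control} shows that the controlled stochastic equation approximately solves \eqref{skel}, and Theorem~\ref{thm_ldp} combines these facts.

Let $\mathcal H=L^2([0,T]\times\TT^2;\R^2)^m$ and $\mathcal E=L^1([0,T]\times\TT^2)^m$. By \eqref{bfacts}, the Sobolev inequality, and \eqref{GN},
\begin{equation}\label{43}
\norm{b^i[h]}_{L^4}\leq c\norm h_{L^{4/3}}\leq c\norm h_{L^1}^{1/2}\norm h_{L^2}^{1/2},\qquad\int\rho^i|b^i[\rho]|^2\leq c\norm\rho_{L^2}^2\leq cI(\rho),
\end{equation}
for $\rho\geq0$ with $\norm\rho_{L^1}\leq M$. Suppose that $\rho$ satisfies this bound for almost every $t$ and that $\int_0^TI(\rho)<\infty$. For $g\in\mathcal H$ we define the residual $\cZ(\rho,g)\in L^\infty_tH^{-4}_x$ by
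\[
\cZ^i(\rho,g)(t)=\rho^i(t)-\rho^i_0-\int_0^t\Big(\Delta\rho^i-\nabla\cdot\big(\rho^ib^i[\rho]+\sqrt{\rho^i}g^i\big)\Big).
\]
We call $\rho$ a \emph{weak solution} of \eqref{skel} if $\cZ(\rho,g)=0$.

\subsection{The skeleton equation}

\begin{prop}\label{prop_skel}
For every nonnegative $\rho_0\in L^1$ and every $g\in\mathcal H$, equation \eqref{skel} has at most one weak solution.
\end{prop}

\begin{proof}
Let $\rho$ and $\tr$ be weak solutions. Mass is conserved, so we may fix a species with positive mass and drop its index. Let $b$ and $\tilde b$ be the two drifts. Set $J=\sqrt\rho\,g$ and $h=-\nabla\cdot(\rho b)$, and define $\tilde J$ and $\tilde h$ in the same way. By \eqref{43}, $h$ and $\tilde h$ belong to $L^1_{t,x}$.

With $S_\kappa$ as in \eqref{Sk} and $\kappa\leq1$, let
\[
E_\kappa(\xi,\zeta)=sS_\kappa(z),\qquad s=\xi+\zeta,\qquad z=\frac{\xi-\zeta}{\xi+\zeta}.
\]
The gradient of $E_\kappa$ is uniformly bounded and converges to $(\sgn z,-\sgn z)$ as $\kappa\to0$. Its Hessian is the nonnegative form
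\[
s^{-1}S_\kappa''(z)\,\ell\otimes\ell,\qquad\ell(X,\tilde X)=(1-z)X-(1+z)\tilde X.
\]
Let the subscript $\delta$ denote convolution with the heat kernel at time $\delta$. The functions $\rho_\delta$ and $\tr_\delta$ are bounded away from zero, smooth in space, and absolutely continuous in time. After discarding the dissipation,
\begin{equation}\label{Ek}
\int E_\kappa\Big|_0^t\leq\int_0^t\!\!\int\Big(\frac{S''_\kappa(z)}s\,\ell(\nabla\rho_\delta,\nabla\tr_\delta)\cdot\ell(J_\delta,\tilde J_\delta)+h_\delta\,\partial_\xi E_\kappa+\tilde h_\delta\,\partial_\zeta E_\kappa\Big),
\end{equation}
where $E_\kappa$, $s$, and $z$ are evaluated at $(\rho_\delta,\tr_\delta)$. The Cauchy--Schwarz inequality gives
\[
|J_\delta|^2\leq\rho_\delta(|g|^2)_\delta,\qquad|\nabla\rho_\delta|^2\leq4\rho_\delta(|\nabla\sqrt\rho|^2)_\delta.
\]
The first integrand in \eqref{Ek} is thus dominated by $c\kappa^{-1}(|g|^2)_\delta^{1/2}(|\nabla\sqrt\rho|^2+|\nabla\sqrt{\tr}|^2)_\delta^{1/2}$, which converges in $L^1_{t,x}$. Its limit vanishes almost everywhere on $\{\rho+\tr=0\}$, and so do $h$ and $\tilde h$. For almost every $t$, inequality \eqref{Ek} therefore holds with $\delta=0$ and with the integral restricted to $\{\rho+\tr>0\}$.

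On this set,
\[
|\ell(J,\tilde J)|\leq\big(|\sqrt\rho-\sqrt{\tr}|+|z|(\sqrt\rho+\sqrt{\tr})\big)|g|\leq3|z|\sqrt s\,|g|.
\]
The first integrand is then bounded by $c|z|S_\kappa''(z)(|\nabla\sqrt\rho|+|\nabla\sqrt{\tr}|)|g|$, and its integral vanishes as $\kappa\to0$ by \eqref{Sk}. For $w=\rho-\tr$ we conclude that
\[
\int|w(t)|\leq-\int_0^t\!\!\int\sgn(w)\,\nabla\cdot\big(wb+\tr(b-\tilde b)\big).
\]
For almost every time $w\in W^{1,3/2}$ and $b\in H^1$, so that $\int\sgn(w)\nabla\cdot(wb)=\int\nabla\cdot(|w|b)=0$. Summing over the species gives
\[
\norm{\rho(t)-\tr(t)}_{L^1}\leq\int_0^t\mathcal N(\tr,\rho-\tr).
\]
Lemma~\ref{lem_log} and \eqref{osg} with $Y=0$ prove that $\rho=\tr$.
\end{proof}

\begin{lem}\label{lem_stab}
Let $\rho_n\geq0$ have mass at most $M$ and satisfy $\cD(\rho_n)\leq\Lambda$. Suppose that $g_n\rightharpoonup g$ weakly in $\mathcal H$ and that $\cZ(\rho_n,g_n)\to0$ in $L^\infty_tH^{-4}_x$. Then \eqref{skel} has a weak solution $\rho^g$ with $\cD(\rho^g)\leq\Lambda$, and $\rho_n\to\rho^g$ in $\mathcal E$.
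\end{lem}

\begin{proof}
By \eqref{43}, the functions $\rho_n-\cZ(\rho_n,g_n)$ are bounded in $W^{1,1}_tH^{-4}_x$. Hence $\rho_n$ is precompact in $L^1_tH^{-5}_x$. It is also bounded in $L^2_tW^{1,1}_x$, and Ehrling's inequality
\[
\norm h_{L^1}\leq\kappa\norm h_{W^{1,1}}+c_\kappa\norm h_{H^{-5}}
\]
shows that it is precompact in $\mathcal E$. Along a convergent subsequence, $\sqrt{\rho_n}$ converges strongly in $L^2_{t,x}$. By \eqref{43}, $\rho_n$ converges in $L^2_tL^{4/3}_x$ and $b^i[\rho_n]$ converges in $L^2_tL^4_x$. The limit is therefore a weak solution with control $g$, and it satisfies $\cD\leq\Lambda$ by lower semicontinuity. By Proposition~\ref{prop_skel} the whole sequence converges.
\end{proof}

\subsection{The large deviation principle}

Let $(e_k)_{k\in\mathbb Z^2}$ be the real trigonometric orthonormal basis, indexed so that $e_k$ and $e_{-k}$ are the sine and cosine of frequency $k$. Let $\Pi_\ve$ be the projection onto the frequencies $|k|\leq K_\ve$, and take
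\begin{equation}\label{regime}
f_k=\sqrt\ve\,e_k\mathbf 1_{\{|k|\leq K_\ve\}},\qquad\lim_{\ve\to0}K_\ve=\infty,\qquad\sup_{\ve\in(0,1)}\ve K_\ve^4<\infty.
\end{equation}
Then Assumption~\ref{as_noise} holds, $F_1\to0$, and $F_3$ is bounded uniformly in $\ve$. Under Assumption~\ref{as_A}, Theorem~\ref{thm_exist} gives the solution as a measurable function $\mathcal G^\ve(B)$ of the Brownian motions. We identify $g\in\mathcal H$ with its sequence of Fourier coefficients. We write $\mathcal H_a$ for the closed ball of radius $a$ in $\mathcal H$ with the weak topology, which is compact and metrizable.

\begin{prop}\label{prop_control}
Let Assumption~\ref{as_A} and \eqref{regime} hold. Let $g^\ve$ be predictable with values in $\mathcal H_a$, and let $\hat\rho^\ve=\mathcal G^\ve(B+\ve^{-1/2}\int_0^\cdot g^\ve)$. Then $\E[\cD(\hat\rho^\ve)]\leq c_a$, and $\cZ(\hat\rho^\ve,\Pi_\ve g^\ve)\to0$ in $L^\infty_tH^{-4}_x$ in probability as $\ve\to0$.
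\end{prop}

\begin{proof}
Write $\rho=\hat\rho^\ve$ and $h=\Pi_\ve g^\ve$. By Girsanov's theorem, the shifted processes are Brownian motions under an equivalent measure. So $\rho$ satisfies Definition~\ref{def_sol} and \eqref{fin}, with $\dd W^i$ replaced by $\dd W^i+h^i\dd t$.

\textbf{The entropy estimate.} Integrate \eqref{kin} over $\TT^2$ with $\varphi=\varphi_L\log\xi$. The functions $\xi\varphi'$ are bounded uniformly in $L$ and converge pointwise to one. Hence $\beta\to\xi\log\xi-\xi$, $R\to\xi$, and $\gamma\to2\sqrt\xi$. By \eqref{fin}, dominated convergence, and conservation of mass,
\[
\int\rho^i\log\rho^i\Big|_0^t+\int_0^t\!\!\int\xi^{-1}\dd q^i\leq\int_0^t\!\!\int\Big(\tfrac{F_3}2-\rho^i\nabla\cdot b^i[\rho]+2\nabla\sqrt{\rho^i}\cdot h^i\Big)-2\int_0^t\!\!\int\sqrt{\rho^i}\,\nabla\cdot\dd W^i.
\]
The measure term is at least $4\int_0^t\!\int|\nabla\sqrt{\rho^i}|^2$. Using \eqref{absorb}, Young's inequality, and \eqref{QV}, we obtain
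\begin{equation}\label{Xi}
\E[\Xi]\leq c_a,\qquad\Xi:=\cD(\rho)+\sum_i\int\xi^{-1}\dd q^i.
\end{equation}

\textbf{The residual.} Now take $\varphi=\varphi_L$ and fix a species. The control enters \eqref{kin} through the term
\[
-\nabla\cdot(\theta_L(\rho)h)-\gamma_L(\rho)\nabla\cdot h=-\nabla\cdot(\sqrt\rho\,\varphi_L(\rho)h)+2\rho\varphi_L'(\rho)\nabla\sqrt\rho\cdot h.
\]
Let $N^L$ be the stochastic integral in \eqref{kin}. Then
\begin{align*}
\cZ(t)&=(\rho-u)\Big|_0^t+\mu_L(\cdot,[0,t])+N^L_t+\int_0^t\Big(\tfrac{F_1}2\Delta\Psi_L(\rho)-\Delta(\rho-u)\Big)\\
&\quad+\int_0^t\Big(\nabla\cdot\big((\rho-u)b+(1-\varphi_L(\rho))\sqrt\rho\,h\big)+2\rho\varphi_L'(\rho)\nabla\sqrt\rho\cdot h\Big).
\end{align*}
On the event $\{\Xi\leq\Lambda\}$, it follows from \eqref{cut}, \eqref{tail}, and \eqref{TD} that
\[
\sup_t\Big(\norm{\rho-u}_{L^1}+\norm{(1-\varphi_L(\rho))\sqrt\rho}_{L^2}^2\Big)+\norm{\mu_L}_T\leq c_\Lambda L^{-1}.
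\]
By \eqref{43} we then also have $\norm{(\rho-u)b}_{L^1_{t,x}}\leq c_\Lambda L^{-1/2}$. Finite measures on $\TT^2$ embed into $H^{-2}$. So, on this event,
\[
\norm\cZ_{L^\infty_tH^{-4}_x}\leq c_{\Lambda,a}L^{-1/2}+cF_1L+\sup_t\norm{N^L_t}_{H^{-4}}.
\]
Parseval's identity gives $\sum_k\norm{\psi e_k}_{H^{-2}}^2\leq c\norm\psi^2_{L^2}$, and $\partial_le_k=\pm2\pi k_le_{-k}$. By \eqref{cut} and Doob's inequality, it follows that
\[
\E\Big[\sup_t\norm{N_t^L}^2_{H^{-4}}\Big]\leq c\ve(1+K_\ve^2)\to0.
\]
We conclude by letting $\ve\to0$, then $L\to\infty$, and then $\Lambda\to\infty$ using \eqref{Xi}.
\end{proof}

\begin{thm}\label{thm_ldp}
Let Assumption~\ref{as_A} and \eqref{regime} hold. For every $g\in\mathcal H$, equation \eqref{skel} has a unique weak solution $\rho^g$. The solutions $\rho^\ve=\mathcal G^\ve(B)$ satisfy the large deviation principle in $\mathcal E$ with speed $\ve^{-1}$ and the good rate function \eqref{rate}.
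\end{thm}

\begin{proof}
Let $g\in\mathcal H_a$, and apply Proposition~\ref{prop_control} with $g^\ve=g$. Along a sequence $\ve\to0$ we can select sample paths with $\cD\leq2c_a$ whose residuals tend to zero. Lemma~\ref{lem_stab} then gives a weak solution $\rho^g$ with $\cD(\rho^g)\leq2c_a$. It is unique by Proposition~\ref{prop_skel}. A second application of Lemma~\ref{lem_stab} shows that $g\mapsto\rho^g$ is continuous from $\mathcal H_a$ to $\mathcal E$.

By the criterion of Budhiraja, Dupuis, and Maroulas \cite{BDM}, the large deviation principle with the good rate function \eqref{rate} holds if the following two properties hold for every $a$.
\begin{enumerate}[(a)]
\item The set $\{\rho^g\colon g\in\mathcal H_a\}$ is compact in $\mathcal E$.
\item If predictable $\mathcal H_a$-valued controls $g^\ve$ converge in law to $g$, then $\mathcal G^\ve(B+\ve^{-1/2}\int_0^\cdot g^\ve)$ converges in law to $\rho^g$.
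\end{enumerate}
Property (a) follows from the continuity just proved.

For (b), we claim that for all $\Lambda,\delta>0$ there is an $\eta>0$ such that, for $h\in\mathcal H_a$ and $\rho\geq0$ of mass at most $M$,
\[
\cD(\rho)\leq\Lambda\ \text{ and }\ \norm{\cZ(\rho,h)}_{L^\infty_tH^{-4}_x}\leq\eta\quad\Longrightarrow\quad\norm{\rho-\rho^h}_{\mathcal E}\leq\delta.
\]
Otherwise there would be counterexamples $(\rho_n,h_n)$ with vanishing residuals and $h_n\rightharpoonup h$. By Lemma~\ref{lem_stab}, both $\rho_n$ and $\rho^{h_n}$ would converge to $\rho^h$, which is a contradiction.

The claim and Proposition~\ref{prop_control} show that $\hat\rho^\ve-\rho^{\Pi_\ve g^\ve}\to0$ in $\mathcal E$ in probability. Since $K_\ve\to\infty$, the controls $\Pi_\ve g^\ve$ converge in law to $g$ in $\mathcal H_a$. The continuous mapping theorem now gives (b).
\end{proof}

\end{document}
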